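\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Pd}{\operatorname{pd}\nolimits}
\newcommand{\depth}{\operatorname{depth}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\HH}{\operatorname{H}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}
\title[Vanishing of nonconsecutive (co)homology]{A short proof of
Bergh's theorem on the vanishing of nonconsecutive (co)homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a module of finite complete intersection dimension and complexity
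$c$, Bergh showed that all higher (co)homology vanishes once it
vanishes in $c+1$ high enough degrees forming an arithmetic
progression with odd difference. We deduce this from an elementary
lemma on complexes of polynomials, using neither reducible complexity
nor the earlier theorem on consecutive degrees. A separate argument
answers his question on unequal gaps.
\end{abstract}

\maketitle

\section{Introduction}

For finitely generated modules over a regular local ring, a single
vanishing $\Tor$ group forces all later ones to vanish. This is due to
Auslander \cite{Auslander} and Lichtenbaum \cite{Lichtenbaum}. Over a
complete intersection of codimension $r$, Murthy \cite{Murthy} reached
the same conclusion from $r+1$ consecutive vanishing groups, and
Huneke and Wiegand \cite{HW} found conditions under which one fewer is
enough. Jorgensen \cite{J1,J2} replaced the codimension by the
complexity $c$ of one of the modules, and treated both $\Ext$ and
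$\Tor$ for a module $M$ of finite complete intersection dimension over
any local ring $A$. Bergh \cite[Theorems 3.1 and 3.2]{Bergh} then
discovered that the degrees need not be consecutive. If $q \geq 1$ is
odd, $n > \depth A - \depth M$, and
$$\Ext_A^n(M,N) = \Ext_A^{n+q}(M,N) = \cdots = \Ext_A^{n+cq}(M,N)=0,$$
then $\Ext_A^i(M,N)=0$ for every $i > \depth A - \depth M$, and
likewise for $\Tor$. The purpose of this note is to give a simpler
proof of his theorem.

Bergh argues by induction on $c$. At each step he passes to a flat
extension of the ring, chooses a self-extension $\eta$ of degree two,
and forms a pushout module from $\eta^t$, where $2t=q+1$. The depth,
complexity and complete intersection dimension of this module must be
controlled. That takes \cite[Proposition 7.2]{AGP}, the theory of
reducible complexity \cite{Bergh0}, and a second induction on $t$. The
step produces $c+1$ consecutive vanishing groups, and Jorgensen's
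theorem is invoked to finish it. The closest later work builds on the
same pushout modules. Bergh and Jorgensen \cite[Section 3]{BJ} combine
them with stable cohomology and the periodicity of modules of
complexity one, and recover the consecutive case in this way. Sadeghi
\cite{Sadeghi} follows Bergh's plan with the hypothesis on complete
intersection dimension placed on $N$.

We keep Bergh's idea of an induction that kills the $t$th power of an
operator of degree two. Two observations make the rest of the
apparatus unnecessary. First, after a single flat extension, the
classical resolution of Shamash and Eisenbud computes $\Ext$ from a
complex of polynomials in $c$ variables. Killing $\chi^t$, for one of
the variables $\chi$, then just means truncating polynomials, and the
result is visibly a complex of polynomials in $c-1$ variables. No new
module is constructed, and the only invariant to follow is a bound on
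degrees. Second, if $\chi^t$ is injective on cohomology, then so is
$\chi$. This lets the induction close by itself, so that Jorgensen's
theorem becomes the case $q=1$ instead of an ingredient.

Section 2 sets up the complex and contains nothing new. Such complexes
are studied in \cite{AB}, and Shamash's resolution is applied to other
vanishing problems in \cite[Section 4]{BJ}. The whole vanishing
argument is Lemma \ref{key}, from which Bergh's theorem follows at
once (Theorems \ref{cohomology} and \ref{homology}). The remainder of
Section 3 consists of two supplements: the sharper form for modules of
finite length, and a positive answer to the question at the end of
\cite{Bergh}.

\section{Preliminaries}

Local rings are commutative and Noetherian. We fix a local ring
$(A,\m,k)$, a nonzero finitely generated $A$-module $M$, and an
$A$-module $N$ which need \emph{not} be finitely generated. We put
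$$g = \depth A - \depth M.$$
The \emph{complexity} $\cx M$ is the least integer $c \geq 0$ for
which the Betti numbers $\beta_i(M) = \dim_k \Ext_A^i(M,k)$ are
$O(i^{c-1})$. A \emph{quasi-deformation} of codimension $r$ is a
diagram $A \to R \twoheadleftarrow Q$ of local homomorphisms, with $R$
flat over $A$ and $R=Q/(f_1,\dots,f_r)$ for a $Q$-regular sequence
$f_1,\dots,f_r$. Following \cite{AGP}, we say that $M$ has
\emph{finite complete intersection dimension} if $\Pd_Q(R \otimes_A
M)$ is finite for some quasi-deformation.

For a graded abelian group $V$, let $V[\chi_1,\dots,\chi_r]$ be the
graded group of polynomials with coefficients in $V$, each variable
having degree two. We call it a \emph{polynomial complex} when it is
equipped with a differential of degree $+1$ that commutes with
multiplication by the variables. The differential need not map $V$
into $V$.

Our source of such complexes is the following construction of Shamash
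\cite{Shamash} and Eisenbud \cite[Section 7]{Eisenbud}; see also
\cite[Propositions 3.4.2 and 4.1.4]{EP}. Let $R=Q/(f_1,\dots,f_r)$ be
as above, and let $L$ be an $R$-module with a finite free resolution
$(F,\partial)$ over $Q$. Then $F$ has a \emph{system of higher
homotopies}. This is a polynomial $\sigma = \sum_\alpha \sigma_\alpha
\chi^\alpha$ in $\chi_1,\dots,\chi_r$, whose coefficients are
$Q$-linear maps $\sigma_\alpha \colon F \to F$ of homological degree
$2|\alpha|-1$, such that
$$\sigma_0=\partial \qquad \text{and} \qquad
\sigma^2 = f_1\chi_1+\cdots+f_r\chi_r.$$
For every such system, $R \otimes_Q F \otimes_Q D$ with the
differential induced by $\sigma$ is an $R$-free resolution of $L$.
Here $D$ is the graded $Q$-dual of $Q[\chi_1,\dots,\chi_r]$, with the
natural action of the variables. Applying $\Hom_R(-,B)$, for any
$R$-module $B$, gives
\begin{equation}\label{shamash}
\Ext_R^*(L,B) \simeq \HH^* \bigl( \Hom_Q(F,B)[\chi_1,\dots,\chi_r] \bigr),
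\end{equation}
where the polynomial complex on the right has differential $\varphi
\mapsto \varphi\sigma$.

It is known that the number of variables can be taken to be the
complexity \cite[(5.10)]{AGP}. For completeness we show how this
follows from \eqref{shamash} by the usual Noether normalization.

\begin{lemma}\label{codim}
If $M$ has finite complete intersection dimension, then $\Pd_Q(R
\otimes_A M)$ is finite for a quasi-deformation of codimension
$c = \cx M$.
\end{lemma}

\begin{proof}
Start with any quasi-deformation for which $L=R \otimes_A M$ has a
finite $Q$-free resolution $F$. After base change along $Q \to
Q[y]_{\mathfrak{n}Q[y]}$, where $\mathfrak{n}$ is the maximal ideal,
the residue field $l$ of $Q$ is infinite. The complex
$Z=\Hom_Q(F,l)[\chi_1,\dots,\chi_r]$ is a finitely generated
$l[\chi_1,\dots,\chi_r]$-module, hence so is $\HH^*(Z)=\Ext_R^*(L,l)$.
The latter has Hilbert function $i \mapsto \beta_i(M)$, and thus Krull
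dimension $c$. It is therefore finitely generated over the subalgebra
generated by $c$ independent linear forms. We may take these to be
$\chi_1,\dots,\chi_c$: a linear change of variables over $l$ lifts to
$Q$, and turns $\sigma$ into a system for another regular sequence
generating the same ideal.

Setting $\chi_1=\cdots=\chi_c=0$ in $\sigma$ gives a system for
$f_{c+1},\dots,f_r$. Hence $Z/(\chi_1,\dots,\chi_c)Z$ computes
$\Ext_{Q'}^*(L,l)$, where $Q'=Q/(f_{c+1},\dots,f_r)$. If we factor out
these $c$ variables one at a time, the long exact sequences show that
the cohomology stays finitely generated over $l[\chi_1,\dots,\chi_c]$.
At the end the variables act as zero, so $\Ext_{Q'}^*(L,l)$ is finite
dimensional. Thus $\Pd_{Q'}L$ is finite, and $A \to R
\twoheadleftarrow Q'$ is as required.
\end{proof}

Given a quasi-deformation as in the lemma, let $F$ be the minimal
$Q$-free resolution of $R \otimes_A M$. By the Auslander--Buchsbaum
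formula and the formula for depth under flat local extensions
\cite[Theorems 19.1 and 23.3]{Matsumura}, its length is
$$c + \depth R - \depth_R (R \otimes_A M) = c+g.$$
Put $V=\Hom_Q(F,R \otimes_A N)$. By \eqref{shamash} and flat base
change, the polynomial complex $X=V[\chi_1,\dots,\chi_c]$ satisfies
\begin{equation}\label{model}
V^i=0 \ \text{ for } i>g+c, \qquad
\HH^i(X) \simeq R \otimes_A \Ext_A^i(M,N) \ \text{ for all } i.
\end{equation}
Since $R$ is faithfully flat, $\HH^i(X)$ and $\Ext_A^i(M,N)$ vanish in
the same degrees.

\section{Vanishing results}

We begin with the lemma on polynomial complexes. In it, $g$ and $c
\geq 0$ are arbitrary integers.

\begin{lemma}\label{key}
Let $X=V[\chi_1,\dots,\chi_c]$ be a polynomial complex with $V^i=0$
for $i>g+c$. Let $n>g$, and let $q \geq 1$ be odd. If $\HH^*(X)$
vanishes in degrees $n, n+q, \dots, n+cq$, then it vanishes in all
degrees above $g$.
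\end{lemma}

\begin{proof}
We use induction on $c$. For $c=0$ the complex $X=V$ is itself zero
above degree $g$. Let $c>0$, and write $\chi=\chi_c$ and $q+1=2t$. The
quotient
$$Y = X/\chi^tX = W[\chi_1,\dots,\chi_{c-1}], \qquad
W = V \oplus V\chi \oplus \cdots \oplus V\chi^{t-1},$$
is a polynomial complex, and $W$ is zero above degree $g+c+2t-2 =
(g+q)+(c-1)$. As $\chi^t$ is injective on $X$, there are exact
sequences
$$\HH^{i+q}(X) \to \HH^{i+q}(Y) \to \HH^i(X) \xrightarrow{\chi^t}
\HH^{i+2t}(X) \to \HH^{i+2t}(Y).$$
The first three terms show that $\HH^*(Y)$ vanishes in degrees $n+q,
\dots, n+cq$. By induction it vanishes in all degrees above $g+q$. The
last four terms now show that $\chi^t \colon \HH^i(X) \to
\HH^{i+2t}(X)$ is bijective for every $i>g$. In particular, $\chi$ is
injective on $\HH^i(X)$ for every $i>g$.

Given $i>g$, choose $m \in \{n,n+q\}$ of the same parity as $i$. For
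large $j$, a power of $\chi$ embeds $\HH^i(X)$ in $\HH^{m+2tj}(X)
\simeq \HH^m(X)=0$.
\end{proof}

From here on $g$ is again $\depth A - \depth M$, and $c = \cx M$. The
next two results are \cite[Theorems 3.1 and 3.2]{Bergh}, without the
assumption that $N$ be finitely generated.

\begin{theorem}\label{cohomology}
Let $M$ have finite complete intersection dimension, let $n > \depth A
- \depth M$, and let $q \geq 1$ be odd. If $\Ext_A^*(M,N)$ vanishes in
degrees $n, n+q, \dots, n+cq$, then it vanishes in all degrees above
$\depth A - \depth M$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{key} to the complex in \eqref{model}.
\end{proof}

\begin{theorem}\label{homology}
Let $M$, $n$ and $q$ be as in Theorem \ref{cohomology}. If
$\Tor^A_*(M,N)$ vanishes in degrees $n, n+q, \dots, n+cq$, then it
vanishes in all degrees above $\depth A - \depth M$.
\end{theorem}

\begin{proof}
Let $E$ be the injective hull of $k$. The functor
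$(-)^\vee=\Hom_A(-,E)$ is exact and faithful, and adjunction gives
$\Tor_i^A(M,N)^\vee \simeq \Ext_A^i(M,N^\vee)$. Apply Theorem
\ref{cohomology} to $N^\vee$.
\end{proof}

This completes the proof of Bergh's theorem. His example showing that
it is sharp also illustrates the complex $X$.

\begin{example}
Take $Q=k[[x,y]]$ and $A=R=Q/(xy)$, with $M=A/(x)$ and $N=A/(y)$. Then
$c=1$ and $g=0$. The resolution $F$ is $Q \xrightarrow{x} Q$, the
homotopy is multiplication by $y$, and $X$ is
$$N \xrightarrow{x} N \xrightarrow{0} N\chi \xrightarrow{x} N\chi
\xrightarrow{0} N\chi^2 \xrightarrow{x} \cdots.$$
Its cohomology is zero in even degrees and $k$ in positive odd
degrees. So $q$ cannot be even, and $c$ vanishing groups are not
enough.
\end{example}

When $N$ has finite length, $c$ groups do suffice. This is
\cite[Theorems 3.4 and 3.5]{Bergh} for complete intersections; see
\cite{Bergh2} for modules of finite complete intersection dimension.
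Only the start of our induction has to change, and there we count
lengths, as in \cite{HW} and \cite{Bergh}.

\begin{theorem}\label{length}
If $N$ has finite length, then Theorems \ref{cohomology} and
\ref{homology} hold without the vanishing assumption in degree $n+cq$.
\end{theorem}

\begin{proof}
As $N^\vee$ also has finite length, it suffices to treat $\Ext$. The
case $c=0$ is clear from \eqref{model}, so let $c>0$. Localizing $R$
at a prime minimal over $\m R$, and $Q$ at its preimage, we may assume
that $R/\m R$ is Artinian. Then $V$ has finite length over $R$. The
complex $F$ becomes exact when $f_1$ is inverted, so the alternating
sum of its ranks is zero. Hence the even and odd parts of $V$ have the
same length.

In the proof of Lemma \ref{key}, this property passes from $V$ to $W$.
If $c \geq 2$, then $\HH^*(Y)$ vanishes in the $c-1$ degrees
$n+q,\dots,n+(c-1)q$, and the last paragraph uses only the degrees $n$
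and $n+q$. The same induction therefore reduces us to $c=1$. In that
case, for $i \geq g$, the module $X^i$ is a copy of the even or the odd
part of $V$, and $\chi \colon X^i \to X^{i+2}$ is bijective. Let
$\lambda$ be the common length of these modules, and $\rho_i$ the
length of the image of $X^i \to X^{i+1}$. Then $\rho_i=\rho_{i+2}$ for
$i \geq g$, so the length $\lambda-\rho_i-\rho_{i-1}$ of $\HH^i(X)$ is
the same for all $i>g$. It is zero for $i=n$.
\end{proof}

Bergh asked whether the odd gaps in his theorem may have different
lengths, and proved that they may when $c=2$ \cite[Theorems 3.6 and
3.7]{Bergh}. We know of no earlier answer for larger $c$, and we close
by giving one. The argument is less elementary than Lemma \ref{key}.
It views $X$ on projective space, as is done for stable cohomology in
\cite{BW}, and the twists $d_j$ below were suggested by the degree
sequences of pure resolutions \cite{ES}.

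We need one fact about Castelnuovo--Mumford regularity on a projective
space $P$ over a Noetherian ring. A coherent sheaf $\cE$ is
\emph{$d$-regular} if $\HH^i(P,\cE(d-i))=0$ for all $i>0$. Such a
sheaf is also $(d+1)$-regular, and $\cE(d)$ is generated by its global
sections; see \cite[Lecture 14]{Mumford}, and \cite[\S 8.1]{Quillen}
for a general base.

\begin{theorem}\label{gaps}
Let $M$ have finite complete intersection dimension, and let $g < n_0
< n_1 < \cdots < n_c$ be integers whose successive differences are
odd. If $\Ext_A^*(M,N)$ vanishes in degrees $n_0,\dots,n_c$, then it
vanishes in all degrees above $g$. The same holds for $\Tor^A_*(M,N)$.
\end{theorem}

\begin{proof}
As before, it suffices to treat $\Ext$ with $c>0$. Let $X$ be as in
\eqref{model}, and let $P=\mathbb{P}_R^{c-1}$ have homogeneous
coordinates $\chi_1,\dots,\chi_c$. Let $\cC^j$ be the quasi-coherent
sheaf associated with the graded module whose $d$th component is
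$X^{j+2d}$, for $d \in \mathbb{Z}$. These sheaves form a complex
$\cC$. For a vector bundle $\cE$ on $P$, let $T^i(\cE)$ be the $i$th
hypercohomology group of $\cE \otimes \cC$.

The \v{C}ech complex of the standard cover, which computes $T^*(\cO)$,
is the middle part of the exact sequence of complexes
$$0 \to X \to \bigoplus_a X_{\chi_a} \to \cdots \to
X_{\chi_1\cdots\chi_c} \to U \to 0.$$
Here $U$ is the direct sum of the groups $V\chi^{-\alpha}$ with all
$\alpha_a \geq 1$, so it is zero above degree $(g+c)-2c$. The cone of
the map from $X$ to the total \v{C}ech complex is quasi-isomorphic to
$U[1-c]$, which is zero in degrees $\geq g$. Thus $T^i(\cO) \simeq
\HH^i(X)$ for $i>g$. Since $\cC(-d)=\cC[-2d]$, we obtain
\begin{equation}\label{twist}
T^i(\cO(-d)) \simeq \HH^{i-2d}(X) \qquad \text{whenever } i-2d>g.
\end{equation}

Fix $m \geq n_c$. By omitting either $n_0$ or $n_c$ we get degrees
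$e_1>\cdots>e_c>g$ of alternating parity, with $e_1 \equiv m \pmod 2$,
in which $\HH^*(X)$ vanishes. The numbers $d_j=(m+j-1-e_j)/2$ are then
integers with $0 \leq d_1 < \cdots < d_c$. Starting from the
$0$-regular bundle $\cE_0=\cO$, we construct exact sequences of vector
bundles
$$0 \to \cE_j \to \cO(-d_j)^{b_j} \to \cE_{j-1} \to 0
\qquad (1 \leq j \leq c)$$
with $\cE_j$ being $(d_j+1)$-regular. At the $j$th step $\cE_{j-1}$ is
$d_j$-regular, so a finite set of generators of the $R$-module
$\HH^0(P,\cE_{j-1}(d_j))$ defines the surjection. This choice and
$\HH^1(P,\cO)=0$ give $\HH^1(P,\cE_j(d_j))=0$. For $i \geq 2$, the
group $\HH^i(P,\cE_j(d_j+1-i))$ lies in an exact sequence between
$\HH^{i-1}(P,\cE_{j-1}(d_j+1-i))=0$ and $\HH^i(P,\cO(1-i))^{b_j}=0$.
So $\cE_j$ has the stated regularity.

By \eqref{twist} we have $T^{m+j-1}(\cO(-d_j)) \simeq \HH^{e_j}(X)=0$.
Hence all the connecting maps
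$$T^m(\cO) \to T^{m+1}(\cE_1) \to \cdots \to T^{m+c}(\cE_c)$$
are injective. Their composite is induced by a morphism $\cO \to
\cE_c[c]$ in the derived category, that is, by an element of
$\HH^c(P,\cE_c)$. This group is zero, because $P$ is covered by $c$
affine open sets. Therefore $\HH^m(X) \simeq T^m(\cO)=0$ for every $m
\geq n_c$, and Lemma \ref{key} with $q=1$ finishes the proof.
\end{proof}

\end{document}
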